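\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\re}{r_{\mathrm{edge}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Edge-ordered Ramsey numbers of trees, cycles\\ and bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge-ordered Ramsey number $\re(H;q)$ is the least order of an edge-ordered graph in which every $q$-coloring of the edges has a monochromatic order-preserving copy of $H$. Fox and Li proved a polynomial bound for sparse graphs and two colors, which is $n^{600}$ for trees, and raised the problem of estimating these numbers for paths, trees and cycles. We determine the exponent for paths, cycles and trees of bounded degree: for any fixed number of colors and any ordering of the edges, $\re(H;q)=n^{1+o(1)}$. We also prove $\re(H;q)\le n^{\Delta+o(1)}$ for all graphs of fixed maximum degree $\Delta$, so the exponent is bounded independently of $q$. This fails as soon as the degree is logarithmic. We show that the largest edge-ordered Ramsey number of an $n$-vertex forest is $n^{\Theta(q)}$, with a lower bound given by star forests of maximum degree $O(\log n)$.
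\end{abstract}

\section{Introduction}

An \emph{edge-ordered graph} is a graph whose edge set is linearly ordered. A \emph{copy} of one edge-ordered graph in another is an embedding that respects the two orders. We write $\re(H;q)$ for the least number of vertices of an edge-ordered graph $G$ such that every $q$-coloring of $E(G)$ has a monochromatic copy of $H$. The ordering of the host $G$ is ours to choose, but it is fixed before the coloring.

Balko and Vizer \cite{BV} introduced these numbers and proved that they are finite. Fox and Li \cite{FL} gave bounds of single exponential type. Recently Balko and Gli\v si\'c \cite{BG} proved $\re(H;q)\le r(H;q)^{O_q(m^2)}$, where $m$ is the number of edges of $H$ and $r(H;q)$ is its usual Ramsey number.

This paper is about sparse graphs. The usual Ramsey number of a bounded degree graph is linear in its order \cite{CRST}, with a constant that has now been determined up to a power \cite{DS}. If the \emph{vertices} are ordered, even a matching can have superpolynomial Ramsey number \cite{BCKK,CFLS}. For edge orderings, Fox and Li \cite{FL} proved
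\[
\re(H;2)\le n^{600d^3\log_2(d+1)}
\]
for $d$-degenerate graphs on $n$ vertices, and conjectured the bound $n^{O(d)}$. They also asked for better estimates for paths, trees and cycles. A linear bound was known for monotone paths \cite{BV}. We know of no published polynomial bound for these families under arbitrary orderings when $q\ge3$.

Our first result shows that the correct exponent is $1$.

\begin{theorem}\label{thm:tree}
For all $q,\Delta\ge2$ there is $C$ such that the following holds for large $n$. If $H$ is an edge-ordered cycle, or an edge-ordered forest of maximum degree at most $\Delta$, on $n$ vertices, then
\[
\re(H;q)\le n\,e^{C(\log n)^{2/3}}.
\]
\end{theorem}

We deduce this from a statement about a larger class. A graph is \emph{$\ell$-path degenerate} if it can be built from the empty graph by steps of three kinds: add an isolated vertex; add a leaf; or join two distinct existing vertices by a path of length at least $\ell$ whose interior vertices are new. Examples are forests, cycles longer than $\ell$, graphs obtained by replacing each edge of any graph with a path of length at least $\ell$, and planar graphs of girth at least $5\ell-4$ \cite[Theorem 3.10]{LO}. Extending a definition from \cite{FL}, we call $G$ \emph{$q$-Ramsey universal} for a family if, in every $q$-coloring of $G$, a single color contains copies of all members of the family.

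\begin{theorem}\label{thm:path}
For all $q,\Delta\ge2$ there is $C$ such that, for large $n$ and every $\ell\ge4$, some edge-ordered graph on at most
\[
n^{1+2/(\ell-3)}\,e^{C(\log n)^{2/3}}
\]
vertices is $q$-Ramsey universal for the edge-ordered $\ell$-path degenerate graphs with $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

Theorem~\ref{thm:tree} is the case $\ell=n-1$. For general graphs of bounded degree we prove the following.

\begin{theorem}\label{thm:degree}
For all $q,\Delta\ge2$ there is $C$ such that, for large $n$, some edge-ordered graph on at most $n^{\Delta}e^{C(\log n)^{2/3}}$ vertices is $q$-Ramsey universal for the edge-ordered graphs with $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

These exponents have the right form for universal hosts. A host on $N$ vertices containing all orderings of a graph with $n$ vertices and $m$ edges must have $N^n\ge m!$, a count also used in \cite{FL}. Applied to regular graphs, this shows that the exponent in Theorem~\ref{thm:degree} cannot be less than $\Delta/2$. Applied to subdivided cubic graphs, it shows that for $\Delta\ge3$ the exponent in Theorem~\ref{thm:path} cannot be less than $1+1/(3\ell-1)$.

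None of the exponents so far depends on the number of colors. Our last result shows that a restriction on the degrees is essential for this, even for forests.

\begin{theorem}\label{thm:forest}
Fix $q\ge2$ and let $n$ be large.
\begin{enumerate}
\item[(a)] Every edge-ordered forest $H$ on $n$ vertices satisfies $\re(H;q)\le n^{14q}$.
\item[(b)] If $q\ge3$, there is an edge-ordered star forest $H$ with $n$ vertices and maximum degree $O_q(\log n)$ such that every host that forces a monochromatic copy of $H$ under $q$-colorings has at least $n^{\lceil q/2\rceil-o(1)}$ edges. In particular, $\re(H;q)\ge n^{q/4-o(1)}$.
\end{enumerate}
\end{theorem}

Thus, with five or more colors, edge-ordered Ramsey numbers of $1$-degenerate graphs can be superlinear. We do not resolve the main problem of \cite{FL}, whether $\re(H;2)$ is at most exponential for complete graphs, and our methods do not reach it.

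\vspace{1em}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and a dense model lemma for random graphs. Section~\ref{sec:outline} sketches the arguments, and Section~\ref{sec:labels} shows how to select a color and a set of labels. Theorems~\ref{thm:degree}, \ref{thm:path} and \ref{thm:forest} are proved in Sections~\ref{sec:degree}, \ref{sec:path} and \ref{sec:forest}, respectively. We end with open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, and $[n]=\{1,\dots,n\}$. Implicit constants may depend on $q$ and $\Delta$. For a graph $F$, we write $N_F(v)$ for the neighborhood of $v$ and set $\deg_F(v,B)=|N_F(v)\cap B|$. For vertex sets $A$ and $B$, which may overlap, let $e_F(A,B)=\sum_{v\in A}\deg_F(v,B)$.

We use Chernoff's bounds in the following form. Let $X$ be a sum of independent random variables with values in $[0,1]$, let $\mu=\E X$, and let $a,y>0$. Then
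\begin{align}
\Pr[X\ge y+a]&\le e^{-a^2/(2y+a)}\qquad\text{if }\mu\le y,\label{eq:upper}\\
\Pr[X\le y-a]&\le e^{-a^2/(2y)}\qquad\quad\text{if }\mu\ge y.\label{eq:lower}
\end{align}
In particular, $\Pr[X\ge 2y]\le e^{-y/3}$ if $\mu\le y$, and $\Pr[X\le(1-\eta)\mu-a]\le e^{-\eta a}$ for $0<\eta<1$.

\subsection{A dense model for small sets}

Dense model theorems replace a subset of a sparse pseudorandom structure by a dense object that behaves similarly; see \cite{GT,RTTV,CG,Nen}. We need a version with polynomial dependence on the error that remains accurate on all sets of size slightly more than $1/p$. The minimax argument below follows \cite{RTTV}. We obtain the required range by sampling, one level set at a time.

\begin{lemma}\label{lem:model}
Let $q\ge2$, $N\ge4q$, $0<\eps<1$ and $\eta=\eps/(6q)$. Let $s\le N$ be an integer with $ps\ge100\eta^{-4}(\log N)^3$. With probability at least $1-N^{-2}$, the random graph $G=G(N,p)$ has the following property. For every partition $G=G^1\cup\dots\cup G^q$ of its edges there is a partition $K_N=F^1\cup\dots\cup F^q$ such that
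\[
e_{G^c}(A,B)\ge\frac pq\bigl(e_{F^c}(A,B)-\eps|A||B|\bigr)
\]
for all $c\in[q]$ and all $A,B\subseteq[N]$ with $|A|,|B|\ge s$.
\end{lemma}

\begin{proof}
By averaging over independent random $s$-subsets of $A$ and $B$, it suffices to treat $|A|=|B|=s$. A \emph{test} is a triple $\tau=(c,A,B)$ with $c\in[q]$ and $|A|=|B|=s$. For a pair $uv$, put
\[
\psi_\tau(uv)=\tfrac12\bigl(1_A(u)1_B(v)+1_A(v)1_B(u)\bigr),
\]
so that $\sum_{e\in F}\psi_\tau(e)=e_F(A,B)/2$ for any graph $F$. Given tests $\tau_1,\dots,\tau_r$, let $X_c(e)$ be the sum of $\psi_{\tau_i}(e)$ over those $\tau_i$ whose first entry is $c$. A set of the form $\{e:\min_cX_c(e)\ge z\}$, with $z$ real, is called an \emph{$r$-set}. Since the $X_c(e)$ are half-integers in $[0,r]$, there are at most $(2r+2)(qN^{2s})^r\le N^{3rs}$ such sets. By Chernoff's bound and a union bound, with probability at least $1-\sum_{r\ge1}N^{-3rs}\ge1-N^{-2}$ we have
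\begin{equation}\label{eq:rset}
|G\cap Q|\ge(1-\eta)p|Q|-6\eta^{-1}rs\log N\qquad\text{for all $r$ and all $r$-sets $Q$.}
\end{equation}
Fix such a $G$ and a partition of its edges.

Consider any probability distribution on tests $\tau=(c_\tau,A,B)$. Let $\phi_c(e)=\E[1_{c_\tau=c}\,\psi_\tau(e)]$ and $\phi=\min_c\phi_c$. Then $0\le\phi\le1$ and $\sum_e\phi(e)\le s^2/2$.

\medskip\noindent\textbf{Claim.} $\sum_e\phi(e)-p^{-1}\sum_{e\in G}\phi(e)\le3\eta s^2$.

\medskip
Write $L_y=\{e:\phi(e)\ge y\}$. For $0<y\le1$, sample $r=\lceil6\eta^{-2}y^{-1}\log N\rceil$ independent tests from the distribution, so that $\E X_c(e)=r\phi_c(e)$. If $\phi_c(e)\ge y$, then $X_c(e)>(1-\eta)ry$ with probability at least $1-N^{-3}$, by \eqref{eq:lower}. If $\phi_c(e)<(1-2\eta)y$, then $X_c(e)<(1-\eta)ry$ with probability at least $1-N^{-3}$, by \eqref{eq:upper}. Some sample satisfies all these conditions, and it gives an $r$-set $Q$ with $L_y\subseteq Q\subseteq L_{(1-2\eta)y}$. Hence \eqref{eq:rset} yields
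\[
|G\cap L_{(1-2\eta)y}|\ge(1-\eta)p|L_y|-42\eta^{-3}y^{-1}s(\log N)^2.
\]
Integrating over $N^{-2}\le y\le1$ gives
\[
\frac1{1-2\eta}\sum_{e\in G}\phi(e)\ge(1-\eta)p\Bigl(\sum_e\phi(e)-\frac12\Bigr)-84\eta^{-3}s(\log N)^3.
\]
The last term has size at most $\eta ps^2$. So the difference in the claim is at most $\frac32\eta s^2+\frac12+\eta s^2\le3\eta s^2$, as required.

Now let $W$ range over fractional colorings, meaning that $W_c(e)\ge0$ and $\sum_cW_c(e)=1$ for all pairs $e$. For $\tau=(c,A,B)$, define
\[
D(W,\tau)=\sum_eW_c(e)\psi_\tau(e)-p^{-1}\sum_{e\in G^c}\psi_\tau(e).
\]
Given a distribution on tests, let $W$ assign to each $e$ a color minimizing $\phi_c(e)$. The claim shows that $\E D(W,\tau)\le3\eta s^2$. By the minimax theorem, a single $W$ satisfies $D(W,\tau)\le3\eta s^2=\eps s^2/(2q)$ for all tests. Place each pair $e$ in an $F^c$ for which $W_c(e)\ge1/q$. Then
\[
\frac{e_{F^c}(A,B)}{2q}-\frac{e_{G^c}(A,B)}{2p}\le\frac{\eps s^2}{2q},
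\]
which is the desired inequality.
\end{proof}

\subsection{Random labelings}

All our hosts are complete graphs on $V=[N]$. Each edge receives a label in $[M]$, and the edges are ordered by their labels, with ties broken arbitrarily. We set $p=1/M$. Given a $q$-coloring of the host, $G_x^c$ denotes the graph of edges with label $x$ and color $c$.

\begin{definition}
A labeling is \emph{$(\eps,s)$-modeled} if, for every $q$-coloring of the host, there are partitions $K_N=F_x^1\cup\dots\cup F_x^q$, one for each $x\in[M]$, such that
\begin{equation}\label{eq:model}
e_{G_x^c}(A,B)\ge\frac pq\bigl(e_{F_x^c}(A,B)-\eps|A||B|\bigr)\qquad\text{whenever }|A|,|B|\ge s.
\end{equation}
We call the graphs $F_x^c$ the \emph{models}.
\end{definition}

Applying Lemma~\ref{lem:model} to each label gives the following.

\begin{corollary}\label{cor:model}
Fix $q$. If $\eps\le(\log N)^{-4}$ and $s=\lceil\eps^{-5}M\rceil\le N$, then a uniformly random labeling is $(\eps,s)$-modeled with probability $1-o(1)$ as $N\to\infty$.
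\end{corollary}

Inequality \eqref{eq:model} implies that, for each $x$, $c$ and $B$ with $|B|\ge s$, fewer than $s$ vertices $v$ violate
\begin{equation}\label{eq:deg}
\deg_{G_x^c}(v,B)\ge\frac pq\bigl(\deg_{F_x^c}(v,B)-\eps|B|\bigr).
\end{equation}
Indeed, otherwise we could take $A$ to be the set of violators.

\section{Proof outline}\label{sec:outline}

The argument of Fox and Li repeatedly passes to a short interval of labels, and every such step costs a power of $n$. For bounded degree graphs we avoid these steps and use only $M=n^{1+o(1)}$ labels.

A coloring of the host gives $M$ unrelated colorings of $K_N$, namely the models. Each has a dense color. However, the dense parts for different labels may occupy disjoint sets of vertices, and then they cannot be combined. To align them, we pick about $(\log n)^{1/3}$ random vertices and keep the labels for which these vertices form a clique in a common color. This retains an $n^{-o(1)}$ fraction of the labels. Dependent random choice then shows that any bounded number of the retained labels can be used together at a vertex. So we may assign them to the edges of $H$ in whichever order is required, and the ordering plays no further role.

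It remains to move from the models to the host. For Theorem~\ref{thm:degree}, we replace model edges by host edges one at a time while tracking the number of embeddings. Each replacement involves two sets of size about $p^{\Delta-1}N$, which is why Lemma~\ref{lem:model} must apply to small sets. For Theorem~\ref{thm:path}, the graph formed by one label can have degree as small as $n^{o(1)}$, and we use its expansion instead.

For the lower bound in Theorem~\ref{thm:forest}, each vertex refuses a random color on each interval of the host ordering. A vertex is then unlikely to be the center of a monochromatic star that meets $C\log n$ intervals. Two additional colors let us impose this obstruction at one more scale, and each scale is worth a factor $n^{1-o(1)}$ in the number of edges.

\section{Choosing the labels}\label{sec:labels}

In Sections~\ref{sec:labels}--\ref{sec:path}, the integers $q,\Delta\ge2$ are fixed, $C_1$ is large in terms of them, and $n$ is large. Set
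\[
t=\lceil(\log n)^{1/3}\rceil,\qquad \gamma=e^{-C_1t^2},\qquad M=\lceil n/\gamma\rceil,\qquad
\eps=\frac{\gamma^2}{32(2q)^{2\Delta}},\qquad s=\lceil\eps^{-5}M\rceil.
\]
Both $M$ and $s$ are $ne^{O(t^2)}$. We will always have $s\le N\le n^{\Delta+2}$, so Corollary~\ref{cor:model} applies.

The next lemma combines two ideas. Pigeonholing a monochromatic copy over the labels appears in \cite{BG}, where the copy is of the whole target graph. Here we pigeonhole only a very small clique and use it for dependent random choice in several parts at once, in the spirit of \cite{KS,Lee,DS}.

\begin{lemma}\label{lem:labels}
Suppose that $K_N=F_x^1\cup\dots\cup F_x^q$ is a partition for each $x\in[M]$. There is a color $c$ with the following property. For every edge-ordered graph $H$ with $n$ vertices and maximum degree at most $\Delta$, there are labels $x_e$, $e\in E(H)$, strictly increasing along the ordering of $H$, and sets $P_i\subseteq V$, $i\in V(H)$, such that, with $F_e=F^c_{x_e}$,
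\begin{equation}\label{eq:ext}
\Bigl|P_i\cap\bigcap_{j\in J}N_{F_{ij}}(v_j)\Bigr|\ge\gamma N
\end{equation}
for every vertex $i$, every set $J$ of neighbors of $i$, and all choices of $v_j\in P_j$ for $j\in J$.
\end{lemma}

\begin{proof}
Let $k=\Delta+1$, $R=q^{qkt}$ and $\beta=R^{-kt}$. Choose lists $T_1,\dots,T_k$, each consisting of $t$ independent uniformly random vertices. Let $S_c$ be the set of labels $x$ for which these $kt$ vertices are distinct and form a clique in $F_x^c$.

Every $q$-coloring of $K_R$ has a monochromatic $K_{kt}$, and $R$ random vertices are distinct with probability at least $1/2$. So a given label lies in $\bigcup_cS_c$ with probability at least $\frac12\binom R{kt}^{-1}\ge\beta$. Thus $\sum_c|S_c|$ has expectation at least $\beta M$, and it never exceeds $M$.

For $a\in[k]$, let $P(c,x,a)$ be the common neighborhood in $F_x^c$ of all vertices of all $T_b$ with $b\ne a$. An \emph{$a$-set} is an intersection of at most $2\Delta$ sets, each of the form $P(c,x,a)$ or $N_{F_x^c}(v)$. There are at most $(3qMN)^{2\Delta}$ of these, and they do not depend on $T_a$. Call the outcome \emph{bad} if, for some $a$, an $a$-set of size less than $\gamma N$ contains $T_a$. Since $\gamma^t\le n^{-C_1}$ and $\beta\ge1/n$, this has probability at most
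\[
k(3qMN)^{2\Delta}\gamma^t\le\beta/2.
\]
Hence there is an outcome that is not bad, and a color $c$, with $|S_c|\ge\beta M/(2q)\ge\Delta n$. The last inequality uses $\beta=e^{-O(t^2)}$ and the choice of $C_1$.

Given $H$, choose the labels $x_e$ from $S_c$ in increasing order, and take a proper vertex coloring $a:V(H)\to[k]$. Define
\[
P_i=\bigcap_{e\ni i}P(c,x_e,a(i)),
\]
with $P_i=V$ if $i$ is isolated. The set in \eqref{eq:ext} is an $a(i)$-set. As each $x_e$ lies in $S_c$, we have $T_{a(i)}\subseteq P_i$. For $j\in J$, we have $v_j\in P(c,x_{ij},a(j))$ and $a(j)\ne a(i)$, so $T_{a(i)}\subseteq N_{F_{ij}}(v_j)$. The set in \eqref{eq:ext} therefore contains $T_{a(i)}$, and so has at least $\gamma N$ elements.
\end{proof}

In the next two sections, we apply Lemma~\ref{lem:labels} to the models of a colored host and write $G_e=G^c_{x_e}$. An injection $V(H)\to V$ that sends each edge $e$ into $G_e$ is a copy of $H$ in color $c$. Since $c$ does not depend on $H$, finding such injections proves universality.

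\section{Graphs of bounded degree}\label{sec:degree}

Each label class below has density about $N^{-1/\Delta}$, as in the work of Kohayakawa, R\"odl, Schacht and Szemer\'edi \cite{KRSS} on partition universal graphs. We compare the numbers of embeddings of successive subgraphs, in the manner of Rosenfeld's counting method \cite{Ros}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $N=\lceil\eps^{-1}sM^{\Delta-1}\rceil=n^\Delta e^{O(t^2)}$. Fix an $(\eps,s)$-modeled labeling with the following additional property. For any $r\le\Delta-1$ distinct vertices and any $r$ labels, at most $2p^rN$ vertices are joined to these vertices by these respective labels. A random labeling has this property with probability $1-o(1)$, by Chernoff's bound and the inequality $p^{\Delta-1}N\ge n$. Given a coloring and a graph $H$, take $F_e$, $G_e$ and $P_i$ as in Section~\ref{sec:labels}.

For $U\subseteq V(H)$ and $D\subseteq E(H[U])$, let $Z(U,D)$ count the injections $\varphi:U\to V$ with $\varphi(i)\in P_i$ for all $i\in U$ that send each $e\in D$ into $G_e$ and each other edge $e$ of $H[U]$ into $F_e$. Write $D-i$ for $D$ with its edges at $i$ removed. We prove by induction on $|U|+|D|$ that, for all $i\in U$,
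\begin{equation}\label{eq:ratio}
Z(U,D)\ge\frac{\gamma N}2\Bigl(\frac p{2q}\Bigr)^{\deg_D(i)}Z(U-i,D-i).
\end{equation}
As $Z(\emptyset,\emptyset)=1$, this gives $Z(V(H),E(H))>0$, and the theorem follows.

If $\deg_D(i)=0$, then by \eqref{eq:ext} each injection counted by $Z(U-i,D)$ has at least $\gamma N-n\ge\gamma N/2$ extensions to $i$. This proves \eqref{eq:ratio} in that case.

Otherwise, choose $ij\in D$ and put $D'=D\setminus\{ij\}$. Let $r=\deg_{D'}(i)$, $r'=\deg_{D'}(j)$ and $Z_0=Z(U-i-j,D'-i-j)$. Two applications of the induction hypothesis give
\begin{equation}\label{eq:two}
Z(U,D')\ge\Bigl(\frac{\gamma N}2\Bigr)^2\Bigl(\frac p{2q}\Bigr)^{r+r'}Z_0.
\end{equation}
For an injection $\varphi$ counted by $Z_0$, let $A_\varphi$ be the set of unused vertices of $P_i$ that meet the requirements of all edges of $H[U]$ at $i$ other than $ij$. Define $B_\varphi$ in the same way for $j$. Then
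\[
Z(U,D')=\sum_\varphi e_{F_{ij}}(A_\varphi,B_\varphi)\qquad\text{and}\qquad Z(U,D)=\sum_\varphi e_{G_{ij}}(A_\varphi,B_\varphi).
\]
We have $|A_\varphi|\le\alpha:=2p^rN$ and $|B_\varphi|\le\alpha':=2p^{r'}N$, and both $\alpha$ and $\alpha'$ are at least $s/\eps$. It follows that
\[
e_{G_{ij}}(A_\varphi,B_\varphi)\ge\frac pq\bigl(e_{F_{ij}}(A_\varphi,B_\varphi)-\eps\alpha\alpha'\bigr).
\]
Indeed, if both sets have size at least $s$, this follows from \eqref{eq:model}, and otherwise the right side is not positive. By \eqref{eq:two} and the choice of $\eps$,
\[
\eps\alpha\alpha'Z_0\le16\eps\gamma^{-2}(2q)^{2\Delta}Z(U,D')=\tfrac12Z(U,D').
\]
Summing over $\varphi$ yields $Z(U,D)\ge\frac p{2q}Z(U,D')$. The induction hypothesis for $(U,D')$ at $i$ now gives \eqref{eq:ratio}.
\end{proof}

\section{Trees, cycles and subdivisions}\label{sec:path}

\subsection{Extending and retracting an embedding}

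We use the tree embedding method of Friedman and Pippenger \cite{FP}, with the roll-back step described in \cite{DKN}. Versions for colored graphs appear in \cite{CL,LX}. We include a proof of the form that we need.

Let $\kappa$ and $b$ be positive integers. Let $\Sigma$ be a finite set of \emph{slots}, each slot $\sigma$ having a set $\Gamma(\sigma)\subseteq V$, and write $\Gamma(X)=\bigcup_{\sigma\in X}\Gamma(\sigma)$. A \emph{state} consists of a set $U\subseteq V$ of at most $b$ \emph{used} vertices and a \emph{capacity} $z(\sigma)\in\{0,\dots,\kappa\}$ for each slot. It is \emph{good} if
\[
f(X):=|\Gamma(X)\setminus U|-\sum_{\sigma\in X}z(\sigma)\ge0\qquad\text{for all $X\subseteq\Sigma$ with $|X|\le2b$.}
\]

\begin{lemma}\label{lem:fp}
Suppose that $|\Gamma(X)|\ge(\kappa+1)|X|$ whenever $|X|\le2b$. The state with $U=\emptyset$ and all capacities $\kappa$ is good. In a good state, each of the following operations produces another good state.
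\begin{enumerate}
\item[(i)] If $|U|<b$ and $z(\sigma)>0$, add a suitable $w\in\Gamma(\sigma)\setminus U$ to $U$ and decrease $z(\sigma)$ by one.
\item[(ii)] If $|U|<b$, add to $U$ any vertex outside a certain set of at most $(\kappa+1)b$ vertices. This set contains $U$ and depends only on the state.
\item[(iii)] If $w\in U\cap\Gamma(\sigma)$ and $z(\sigma)<\kappa$, remove $w$ from $U$ and increase $z(\sigma)$ by one.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate. In a good state, call $X$ \emph{tight} if $|X|\le2b$ and $f(X)=0$. For $|X|\le2b$ we have $f(X)\ge|X|-b$, so tight sets have size at most $b$. The function $f$ is submodular, so the union of two tight sets is tight.

For (i), let $X$ be the union of all tight sets not containing $\sigma$. Since $f(X)=0$ and $f(X\cup\{\sigma\})\ge0$, there is a vertex $w\in\Gamma(\sigma)\setminus(U\cup\Gamma(X))$. With this choice, $f(Y)$ is unchanged if $\sigma\in Y$. If $\sigma\notin Y$, then $f(Y)$ drops by at most one, and it does not drop if $Y$ is tight.

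For (ii), let $X$ be the union of all tight sets. Then $|U\cup\Gamma(X)|\le b+\kappa b$, and using a vertex outside this set does not change $f$ on any tight set.

For (iii), no value of $f$ decreases.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Set
\[
h=\min\bigl(\lfloor\ell/2\rfloor-1,\lfloor\log n\rfloor\bigr),\qquad\kappa=\lceil s^{1/h}\rceil,\qquad b=n+2hs,
\]
\[
N=\lceil100q\Delta(\kappa+1)b/\gamma\rceil,\qquad\delta=p\gamma N/(4q).
\]
Then $N\le n^{1+1/h}e^{O(t^2)}$, which is within the stated bound. Also, $\delta\ge50(\kappa+1)pb$ and $pb\ge\eps^{-5}$.

Fix an $(\eps,s)$-modeled labeling with the following additional property.
\begin{itemize}
\item[$(*)$] If $X\subseteq V\times[M]$ has size $k$ with $1\le k\le2b$, and $Y\subseteq V$ has size $(\kappa+1)k$, then there are fewer than $\delta k$ triples $(v,x,y)$ such that $(v,x)\in X$, $y\in Y$ and $vy$ has label $x$.
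\end{itemize}
To see that this is possible, fix $X$ and $Y$ and label at random. An edge lies in at most two such triples. The number of edges lying in at least one is a sum of independent indicators with mean at most $pk|Y|\le\delta k/4$. So $(*)$ fails for $X$ and $Y$ with probability at most $e^{-\delta k/12}\le N^{-(\kappa+4)k}$. There are at most $N^{(\kappa+3)k}$ choices of $X$ and $Y$, so $(*)$ holds with probability $1-o(1)$.

Given a coloring and a graph $H$, take $F_e$, $G_e$ and $P_i$ as in Section~\ref{sec:labels}. Fix a sequence of steps building $H$. We may assume that each added path has length exactly $2h+2$, by first adding any extra vertices as leaves. The \emph{parent} of an added leaf is its neighbor. In an added path $i_0i_1\dots i_{2h+2}$, the middle vertex $i_{h+1}$ has no parent, and the parent of each other interior vertex is its neighbor on the side away from the middle. This makes $V(H)$ a rooted forest.

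\medskip\noindent\textbf{Cleaning.} Working from children to parents, define
\[
B_i=\{v\in P_i:\deg_{G_{ij}}(v,B_j)\ge\delta\text{ for every child $j$ of $i$}\}.
\]
We claim that $|P_i\setminus B_i|\le\Delta s$. Suppose that this holds for a child $j$ of $i$. Since $\Delta s\le\gamma N/2$, inequality \eqref{eq:ext} gives $|B_j|\ge\gamma N/2\ge s$, and $\deg_{F_{ij}}(v,B_j)\ge\gamma N/2$ for all $v\in P_i$. By \eqref{eq:deg} and $\eps\le\gamma/4$, fewer than $s$ vertices $v\in P_i$ have $\deg_{G_{ij}}(v,B_j)<\delta$. There are at most $\Delta$ children, so the claim follows.

Introduce a slot $(v,j)$ whenever $j$ has a parent $i$ and $v\in B_i$. Let $\Gamma(v,j)=N_{G_{ij}}(v)\cap B_j$, a set of at least $\delta$ vertices. Different slots give different pairs $(v,x_{ij})$. Thus $(*)$ implies the hypothesis of Lemma~\ref{lem:fp}.

\medskip\noindent\textbf{Embedding.} We follow the steps building $H$ and construct an embedding $\varphi$ with $\varphi(i)\in B_i$. Between steps, the state is good, $U$ is the image of $\varphi$, and a slot $(v,j)$ has capacity $\kappa$ if $j$ has not yet been embedded.

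An isolated vertex $i$ is embedded using (ii), which is possible because $|B_i|\ge\gamma N/2>(\kappa+1)b$. A leaf $j$ with parent $i$ is embedded by applying (i) to the slot $(\varphi(i),j)$.

Now consider a path $i_0\dots i_{2h+2}$. Since $\kappa^h\ge s$, there is a rooted tree with exactly $s$ leaves, all at depth $h$, in which each vertex has at most $\kappa$ children. It has at most $hs$ vertices besides the root. Using (i), grow a copy of this tree from $\varphi(i_0)$, taking the children of a vertex $v$ at depth $a-1$ from the slot $(v,i_a)$. Its leaves form a set $A\subseteq B_{i_h}$ of size $s$. In the same way, grow a tree from $\varphi(i_{2h+2})$ whose leaves form a set $A'\subseteq B_{i_{h+2}}$ of size $s$. Fewer than $b$ vertices are in use at all times.

Write $e=i_hi_{h+1}$ and $e'=i_{h+1}i_{h+2}$. Summing \eqref{eq:ext} over all pairs in $A\times A'$ gives
\[
\sum_{w\in P_{i_{h+1}}}\deg_{F_e}(w,A)\deg_{F_{e'}}(w,A')\ge\gamma Ns^2.
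\]
Each term is at most $s^2$, so at least $\gamma N/2$ terms are at least $\gamma s^2/2$. In these terms both degrees are at least $\gamma s/2>\eps s$. By \eqref{eq:deg}, all but at most $2s$ of the corresponding vertices $w$ have a $G_e$-neighbor in $A$ and a $G_{e'}$-neighbor in $A'$. Since
\[
\gamma N/2>2s+\Delta s+(\kappa+1)b,
\]
one such $w$ lies in $B_{i_{h+1}}$ and can be added by (ii). Together with one branch of each tree, it forms the required path. Remove all other new vertices by (iii), each with the slot from which it was taken. This completes the step, and hence the proof.
\end{proof}

\section{Forests of unbounded degree}\label{sec:forest}

\subsection{The upper bound}

Here we do pass to subintervals of labels, as in \cite{FL}. We do so separately for each pair of vertices, which takes fewer than $q$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:forest}(a)]
Let $M=n^q$, $p=1/M$, $\eps=p^2/4$, $s=\eps^{-5}M$ and $N=n^{14q}$. Take an $(\eps,s)$-modeled labeling and a coloring of it. Divide $[M]$ into $n$ equal intervals, its \emph{children}, and continue recursively for $q$ levels.

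Say that a color $c$ \emph{appears on} an interval $I$ for a pair $e$ if $e\in F_x^c$ for some $x\in I$. For a fixed pair, start with $I=[M]$, and move to a child whenever fewer colors appear on it than on $I$. We stop after at most $q-1$ moves, at an interval $I$ for which some color $c$ appears on all $n$ children. There are at most $2qn^{q-1}$ possibilities for $(I,c)$, so one of them arises for at least $pN^2$ pairs. These pairs contain a graph $\Lambda$ of minimum degree at least $pN$. Let $P=V(\Lambda)$.

Root each component of $H$, and assign distinct children $J_e$ of $I$ to the edges $e$ of $H$ in increasing order. Working up from the leaves, let $B_i$ be the set of $v\in P$ such that, for every child $j$ of $i$, some $x\in J_{ij}$ satisfies $\deg_{G_x^c}(v,B_j)\ge n$.

We claim that $|P\setminus B_i|\le nMs$, and note that $nMs\le pN/2$. If the claim holds for a child $j$ of $i$, then each $v\in P$ has at least $pN/2$ neighbors in $B_j$ in the graph $\Lambda$. Hence $|B_j|\ge s$, and $\deg_{F_x^c}(v,B_j)\ge p^2N/2$ for some $x\in J_{ij}$. Fewer than $Ms$ vertices violate \eqref{eq:deg} with $B=B_j$ for some label. Every other $v\in P$ has $\deg_{G_x^c}(v,B_j)\ge p^3N/(4q)\ge n$ for its label $x$. Summing over the children proves the claim.

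In particular, each $B_i$ has at least $n$ elements. We can now embed $H$ greedily from the roots, sending each vertex $i$ into $B_i$ and each edge $e$ to an edge of color $c$ with label in $J_e$.
\end{proof}

\subsection{The lower bound}

Random colorings built on nested intervals also underlie the lower bounds for vertex-ordered matchings in \cite{BCKK,CFLS}. In our setting the intervals consist of edges, and the host is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:forest}(b)]
Let $r=\lceil q/2\rceil-1$, so that $r\ge1$ and $2r<q$. Set
\[
\Delta=\lceil q(r+3)\log n\rceil\qquad\text{and}\qquad w=\lfloor n/(2\Delta)^{r+1}\rfloor=n^{1-o(1)}.
\]

\noindent\textbf{The forest.} Take a rooted tree of depth $r$ in which each internal node has $2\Delta$ children, ordered from left to right. The edges of $H$ are distributed among the leaves of this tree. They are ordered by the position of their leaf, and arbitrarily within a leaf. The edges at the leaves below a node $\nu$ are then consecutive, and we call them the \emph{segment} of $\nu$.

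Place $w+1$ isolated edges at each leaf. For each internal node $\nu$, add $w$ stars with $\Delta$ edges each, so that each star has one edge in the segment of each of the children numbered $2,4,\dots,2\Delta$ of $\nu$. All these edges and stars are vertex-disjoint. They use at most $(2\Delta)^rw(\Delta+5)\le n$ vertices, and we add isolated vertices to reach $n$.

\medskip\noindent\textbf{The coloring.} Let $G$ be any edge-ordered graph with at most $w^{r+1}$ edges. We show that $G$ has a $q$-coloring with no monochromatic copy of $H$, which proves the theorem. Number the edges of $G$ in increasing order. For $0\le i\le r$, partition $[w^{r+1}]$ into \emph{level $i$} intervals of length $w^{r+1-i}$.

For every interval $J$ of level $1,\dots,r$ and every vertex $v$, choose $g_J(v)\in[q]$ independently and uniformly at random. Give each edge $uv$ a color different from $g_J(u)$ and $g_J(v)$ for all $r$ of these intervals that contain it. This is possible because $2r<q$.

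Suppose that there is a copy of $H$ in color $c$. The segment of the root is mapped into the level $0$ interval. The segment of a leaf has more than $w$ edges, so it is not mapped into any level $r$ interval. Therefore there is a node $\nu$ at some depth $i<r$ whose segment is mapped into a level $i$ interval $I$, while no child of $\nu$ has its segment mapped into a level $i+1$ interval.

Any two edges of one of the $w$ stars of $\nu$ are separated by the entire segment of a child of $\nu$. They are therefore mapped into different level $i+1$ subintervals of $I$. If the center of the star is mapped to $v$, then $g_J(v)\ne c$ for each of the $\Delta$ intervals $J$ met by the star.

We take a union bound over such configurations. There are at most $qn^{r+1}$ choices of $c$, $\nu$ and $I$. The $w\Delta<n$ edges of the stars are assigned to the $w$ subintervals of $I$ monotonically, which can be done in at most $n^w$ ways. The $w$ centers are distinct non-isolated vertices of $G$, giving at most $(2n^{r+1})^w$ choices. Each configuration prescribes $w\Delta$ independent events $g_J(v)\ne c$. So the probability that $G$ has a monochromatic copy of $H$ is at most
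\[
qn^{r+1}\cdot n^w\cdot(2n^{r+1})^w\cdot e^{-w\Delta/q}\le qn^{r+1}(2/n)^w<1.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Linear bounds}

The factor $e^{C(\log n)^{2/3}}$ in Theorem~\ref{thm:tree} comes from balancing two losses in Lemma~\ref{lem:labels}. We keep an $e^{-O(t^2)}$ fraction of the labels, and the union bound requires $\gamma\le n^{-\Omega(1/t)}$. We have no lower bound suggesting that either loss is real.

\begin{question}
Is $\re(H;q)=O_{q,\Delta}(n)$ for all edge-ordered trees with $n$ vertices and maximum degree $\Delta$?
\end{question}

By Theorems~\ref{thm:tree} and \ref{thm:forest}, for $q\ge5$ almost linear bounds for forests break down somewhere between constant and logarithmic degree. It would be interesting to locate this transition.

\subsection{Degenerate graphs}

Theorem~\ref{thm:degree} gives the conjectured bound $n^{O(d)}$ of Fox and Li, for any number of colors, when the maximum degree is $O(d)$. Theorem~\ref{thm:forest} shows that a multicolor version for all $d$-degenerate graphs needs an exponent that grows with $q$. For bounded degree, the work of Allen and B\"ottcher \cite{AB} on unordered graphs suggests the following common extension of our bounds for trees and for general graphs.

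\begin{question}
For fixed $q$, $d$ and $\Delta$, is $\re(H;q)\le n^{d+o(1)}$ for every edge-ordered $d$-degenerate graph with $n$ vertices and maximum degree $\Delta$?
\end{question}

The counting argument in the introduction applies only to universal hosts. It does not settle the conjecture of \cite{FL} that a single $d$-degenerate graph can require $n^{\Omega(d)}$ vertices.

\subsection{Complete graphs}

For $H=K_n$, the clique in Lemma~\ref{lem:labels} would need at least $n$ vertices, and only a $2^{-\Omega(n^2)}$ fraction of the labels might survive. A different way of aligning the labels seems necessary to decide whether edge-ordered Ramsey numbers of complete graphs are exponential.

\end{document}
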